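\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Quasi-monomial primes in every characteristic]
{Minimal generating sets and Hilbert--Burch matrices of a family of quasi-monomial prime ideals in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13E15, 13D02, 13A35, 14H50}
\keywords{Power series ring, prime ideal, Hilbert--Burch matrix, positive characteristic, Euclidean algorithm}

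\begin{abstract}
Gonz\'alez and Planas-Vilanova constructed prime ideals $P_n$ of $\kk[[x,y,z]]$ that need exactly $n$ generators in characteristic zero. They asked for the Hilbert--Burch matrix of $P_n$, and whether the numbers of generators stay unbounded in positive characteristic. We answer both questions. Over an arbitrary field, we give a minimal generating set of $P_n$, a Hilbert--Burch matrix and an exact formula for the number of generators. This number is unbounded in every characteristic, and we determine when it equals $n$. The same method gives the number of generators of the original primes of Moh over every field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\kk$ of characteristic $p\geq 0$, set $R=\kk[[x,y,z]]$, and write $\mu(I)$ for the least number of generators of an ideal $I$. Herzog \cite{herzog} showed that the ideal of a monomial space curve never needs more than three generators. Moh \cite{moh1,moh2} discovered that one additional term in the parametrization removes every bound. For $n=2m-1$ and an integer $\lambda>n(n+1)m$ prime to $m$, his prime $Q_n\subset R$ is the ideal of the branch
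\begin{equation}\label{eq-moh}
x=t^{nm}(1+t^\lambda),\qquad y=t^{(n+1)m},\qquad z=t^{(n+2)m},
\end{equation}
and $\mu(Q_n)=n+1$ when $p=0$. Still for $p=0$, Mehta, Saha and Sengupta \cite{mss} described an iteration that produces polynomial generators of $Q_n$.

Sally \cite[pp.~61--62]{sally} proposed to carry Moh's result to positive characteristic by reduction modulo $p$. However, Gonz\'alez and Planas-Vilanova \cite{gp1} found that $\mu(Q_3)$, with $\lambda=25$, is $2$ for $p=2$, is $3$ for $p=3$, and is $4$ otherwise. They asked for a subfamily of Moh's primes, or for some other family, with unbounded numbers of generators when $p>0$.

In \cite{gp2} the same authors introduced the ideal $P_n\subset R$ of the branch
\[
x=t^a(1+t^q),\quad y=t^{a+1},\quad z=t^{a+2},\qquad
a=\binom n2,\quad q=2\left\lfloor\frac{n+1}2\right\rfloor-1,\quad n\geq3.
\]
Their main theorem says that, for $p=0$, the ideal $P_n$ is minimally generated by $n$ polynomials, each of which is found by solving up to four linear systems. They left three problems open: to find the Hilbert--Burch matrix, to decide whether $\mu(P_n)$ is unbounded for $p>0$, and to decide whether $P_n$ is a set-theoretic complete intersection. Since then, Phogat \cite{phogat} has shown that every regular local ring of dimension at least three has primes needing arbitrarily many generators. In residue characteristic $p>0$ he uses a different family, with $p^s$ generators, so his theorem does not determine $\mu(P_n)$ or $\mu(Q_n)$.

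Here we remove the hypothesis on the characteristic from the theorem of \cite{gp2} and solve the first two of these problems. The third is not treated. For all $n$ and all $\kk$, we obtain minimal generators of $P_n$, a Hilbert--Burch matrix and a formula for $\mu(P_n)$. The formula has the following consequences (Corollary~\ref{cor-digits}).
\begin{itemize}
\item If $p$ is odd, then $\mu(P_n)=n$ if and only if $q-2$ has a single nonzero digit in base $p$. This happens for all $n=p^r+2$ and $n=p^r+3$.
\item If $p=2$, then $\mu(P_n)=n$ only for $n\leq5$. The numbers $\mu(P_n)$ are still unbounded, but they are $O(\log n)$.
\item For every $p>0$ and $r\geq1$, one has $\mu(P_n)=5$ when $n=2p^r+1$.
\end{itemize}
For $p=0$ or $p\geq n-1$, all coefficients are given by closed binomial formulas, and no linear system has to be solved (Proposition~\ref{prop-closed}). We also compute $\mu(Q_n)$ for every $p$ (Theorem~\ref{thm-moh}). It follows that Moh's own primes need arbitrarily many generators over every field.

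The proof has three ingredients. The first is that $P_n$ is governed by the Euclidean algorithm for the one-variable polynomials $(1-\theta^2)^{\lfloor n/2\rfloor}$ and $\theta^{q-2}$. The second is the determination of the degrees of the remainders. This is a variant of Han's theorem on syzygy gaps \cite{han}, and we prove it in the form we need by adapting Monsky's approach through Mason's theorem \cite{monsky}. The third is the comparison of lengths modulo $z$, which we take from \cite[Section~7]{gp2}. The next section states the result and explains how these pieces fit together.

\section{The main result and the plan of its proof}

\begin{notation}\label{not-basic}
Let $n\geq3$ and $m=\lfloor n/2\rfloor$. Then $q=2m+1$ for odd $n$, $q=2m-1$ for even $n$, and $a=mq$. Let $\rho\colon R\to\kk[[t]]$ be given by $\rho(x)=t^a(1+t^q)$, $\rho(y)=t^{a+1}$ and $\rho(z)=t^{a+2}$, so that $P_n=\ker(\rho)$. The word \emph{unit} refers to $R$.

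We embed $A=\kk[x,y,z]$ in the polynomial ring $S=\kk[x,\theta,\zeta]$, and define $v\in S$, by
\[
y=\theta\zeta,\qquad z=\zeta^2,\qquad v=x-\theta^2.
\]
If $l\equiv j\pmod 2$, the monomial $x^i\theta^j\zeta^l$ lies in $A$ when $l\geq j$, and in $zA$ when $l>j$. A polynomial is \emph{pure} if all the exponents of $\theta$ in it have the same parity. For a pure $g\in\kk[\theta]$, put $g^*=x^{\deg(g)/2}g(\theta/\sqrt x)\in\kk[x,\theta]$, with $0^*=0$. The zero polynomial has degree $-\infty$.
\end{notation}

\begin{notation}\label{not-euclid}
Let $m,d$ be positive integers with $d\in\{2m-3,2m-1,2m+1\}$. Put
\[
V=(1-\theta^2)^m,\qquad \eps=(-1)^m,\qquad \sigma=m+d/2,\qquad \tau=|m-d/2|\in\{1/2,3/2\}.
\]
Apply the Euclidean algorithm to $\eps V$ and $\theta^d$, and number the monic remainders from the end. This gives monic polynomials $r_0=1,r_1,\dots,r_{b+1}$ of degrees $0=c_0<\dots<c_{b+1}$, with $\{r_b,r_{b+1}\}=\{\eps V,\theta^d\}$ and
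\begin{equation}\label{eq-rec}
r_{j+1}=U_jr_j-\gamma_jr_{j-1},\qquad \gamma_j\in\kk\setminus\{0\},\qquad 1\leq j\leq b.
\end{equation}
The extended algorithm, started from the pairs $(\eps,0)$ and $(0,1)$, gives pairs $(\alpha_j,\beta_j)$ which obey the same recurrence and satisfy
\[
r_j=\alpha_jV+\beta_j\theta^d.
\]
Set $r_{-1}=0$, $(\alpha_{-1},\beta_{-1})=(\theta^d,-V)$ and $U_0=r_1$. There is a unique nonzero constant $\gamma_0$ for which the pairs also obey the recurrence at $j=0$. As in any extended Euclidean algorithm,
\begin{equation}\label{eq-deg}
\deg\alpha_j=d-c_{j+1},\quad \deg\beta_j=2m-c_{j+1},\quad
\alpha_j\beta_{j+1}-\alpha_{j+1}\beta_j\in\kk\setminus\{0\}\qquad(-1\leq j<b).
\end{equation}
A division of pure polynomials leaves a remainder with the parity of the dividend. Hence all the polynomials above are pure, and each $c_{j+1}-c_j$ is odd. For $0\leq j\leq b$, define the integers
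\[
h_j=\frac{c_{j+1}-c_j-1}{2},\qquad e_j=\sigma-\frac{c_j+c_{j+1}}2 .
\]
Thus $e_0>\dots>e_b=0$. For $-1\leq j\leq b$, put
\[
\lambda_j=\beta_j(1)+\alpha_j(1)x=x^{\eta_j}u_j,\qquad\text{where $\eta_j\in\{0,1\}$ and $u_j$ is a unit.}
\]
Note that $\lambda_j\neq0$ by \eqref{eq-deg}, and that $\lambda_{-1}=x$.

Outside Sections~\ref{sec-degrees} and~\ref{sec-moh}, we always take $m=\lfloor n/2\rfloor$ and $d=q-2$. Then $\sigma=n-3/2$, $r_b=\theta^d$, $\lambda_b=1$ and $e_j=n-2-c_j-h_j$. Moreover, $h_b=0$ for odd $n$ and $h_b=1$ for even $n$.
\end{notation}

\begin{definition}\label{def-f}
For $-1\leq j\leq b$, define in $S[1/v]$
\[
g_j=\beta_j^*+\theta^{2m+2-d}\alpha_j^*,\qquad H_j=x^{e_j}r_j^*-\zeta^qg_j/v,\qquad Z_j=vH_j,
\]
where the term $x^{e_j}r_j^*$ is zero for $j=-1$. For $0\leq j\leq b$, let
\[
X_j=\lambda_{j-1}x^{h_j+1}H_j-\lambda_j\theta H_{j-1},\qquad
Y_j=\lambda_{j-1}x^{h_j}\theta H_j-\lambda_jH_{j-1}.
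\]
Put $F=\zeta^qZ_b=y^{q-2}(xz-y^2)-z^q$. For $0\leq j\leq b$, set
\[
f_{c_j}=x^{-\eta_j}\zeta^{c_j}X_j\quad\text{and, if $h_j\geq1$,}\quad
f_{c_j+1}=x^{-\eta_j}\zeta^{c_j+1}Y_j,\quad f_{c_j+2}=\zeta^{c_j+2}Z_j .
\]
We make one adjustment, according to the parity of $n$.
\begin{itemize}
\item If $n$ is odd, we add $f_{n-1}=\zeta^{n-1}Y_b$ to the list.
\item If $n$ is even, we replace $f_0$ by $X_0-\lambda_0\theta^2F$. In this case $f_{n-1}=F$.
\end{itemize}
Let $C\subseteq\{0,\dots,n-1\}$ be the set of indices $c$ for which $f_c$ has been defined.
\end{definition}

\begin{definition}\label{def-critical}
For an integer $e\geq1$, let $\pi(e)$ be the largest power of $p$ dividing $e$, with $\pi(e)=1$ if $p=0$. For a power $\pi$ of $p$ and a real number $\xi$, let $\|\xi\|_\pi$ be the distance from $\xi$ to $2\pi\mathbb Z$. We call $e$ \emph{critical} (for $\sigma$) if $\pi(e)>1$, the quotient $e/\pi(e)$ is odd, and
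\[
\|e\|_{\pi}<\|\sigma\|_{\pi}\quad\text{for every power $\pi>\pi(e)$ of $p$.}
\]
For a power $\pi>1$ of $p$, let $n_\pi$ be the integer with $n_\pi\equiv n\pmod{2\pi}$ and $2-\pi\leq n_\pi\leq\pi+1$. Put
\[
\delta_\pi=\begin{cases}
\max(\pi-3+n_\pi,\,0)&\text{if }n_\pi\leq1,\\
\max(\pi-3,\,1)&\text{if }n_\pi=2,\\
\max(\pi-n_\pi,\,1)&\text{if }n_\pi\geq3.
\end{cases}
\]
\end{definition}

\begin{maintheorem}
Let $\kk$ be any field and let $n\geq3$. Below, $e$ runs over the finitely many integers that are critical for $\sigma=n-3/2$. There are none if $p=0$.
\begin{itemize}
\item[$(1)$] The $f_c$, $c\in C$, are polynomials in $x,y,z$ over the prime field, and they generate $P_n$.
\item[$(2)$] A minimal generating set is obtained by discarding each $f_c$ such that
$e-\delta_{\pi(e)}<n-c\leq e+\delta_{\pi(e)}$ for some $e$. Moreover,
\[
\mu(P_n)=n-2\sum_{e}\delta_{\pi(e)} .
\]
\item[$(3)$] The relations \eqref{R0}--\eqref{R4} are the rows of a Hilbert--Burch matrix for $(f_c)_{c\in C}$. This matrix is tridiagonal outside its first two rows. It is minimal whenever no $f_c$ is discarded, and in particular when $p=0$.
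\end{itemize}
\end{maintheorem}

The argument takes four steps. In Section~\ref{sec-degrees} we express the numbers $h_j$ and $\eta_j$ through the critical integers (Theorem~\ref{thm-gaps}). In Section~\ref{sec-generators} we show that the $f_c$ generate $P_n$ and that $P_n$ becomes a monomial ideal modulo $z$ (Theorem~\ref{thm-generate}). In Section~\ref{sec-discard} we find the minimal generators of this monomial ideal (Theorem~\ref{thm-minimal}). In Section~\ref{sec-hb} we derive the relations (Theorem~\ref{thm-hb}) and draw some consequences. Section~\ref{sec-moh} deals with the primes of Moh, and Section~\ref{sec-examples} contains closed formulas and examples.

\section{Locating the degrees of the remainders}\label{sec-degrees}

In this section $m$ and $d$ are arbitrary integers as in Notation~\ref{not-euclid}. For $0\leq j<b$, let
\[
I_j=(\sigma-c_{j+1},\,\sigma-c_j),
\]
the open interval with centre $e_j$ and radius $h_j+\half$. Every integer in $(\tau,\sigma)$ lies in exactly one $I_j$. We shall use the identity $|\xi|+|\xi'|=\max(|\xi+\xi'|,|\xi-\xi'|)$ without comment.

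\begin{lemma}\label{lem-critical}
Let $p>0$.
\begin{itemize}
\item[$(1)$] Every critical integer lies in $(\tau,\sigma)$. The largest power of $p$ below $\sigma$ is critical, unless it is $1$.
\item[$(2)$] If $p=2$, the critical integers are the powers $2^r$, $r\geq1$, such that the binary digits of $\sigma-\half$ in positions $r$ and $r+1$ differ. Furthermore,
\[
\sigma=\|\sigma\|_2+\sum_{\pi\text{ critical}}2(\pi-\|\sigma\|_\pi).
\]
\end{itemize}
\end{lemma}
\begin{proof}
If $\pi\geq\xi\geq0$, then $\|\xi\|_\pi=\xi$. Since $\tau<2$, this gives $(1)$.

Let $p=2$. Then $\|\xi\|_\pi=\min(\|\xi\|_{2\pi},\,2\pi-\|\xi\|_{2\pi})$. Suppose that $e$ is critical and that $\pi<e<2\pi$ for a power $\pi$ of $2$. Then $\pi>\pi(e)$, and $e<\|\sigma\|_{2\pi}$ gives $\|\sigma\|_\pi<2\pi-e=\|e\|_\pi$, a contradiction. So only powers of $2$ can be critical. As $\|\sigma\|_\pi$ is nondecreasing in $\pi$, a power $\pi\geq2$ is critical exactly when $\|\sigma\|_{2\pi}>\pi$. This is the stated condition on the digits. Finally, $\|\sigma\|_{2\pi}-\|\sigma\|_\pi$ equals $2(\pi-\|\sigma\|_\pi)$ if $\pi$ is critical, and is zero otherwise. Summing over $\pi\geq2$ gives the formula.
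\end{proof}

The next lemma uses a logarithmic derivative, as in Mason's theorem (compare \cite{monsky}).

\begin{lemma}\label{lem-mason}
Let $0\leq j<b$, $\pi=\pi(e_j)$ and $w_1=e_j/\pi$. There are integers $w_2,w_3$, with $w_1+w_2+w_3$ odd, such that
\begin{equation}\label{eq-taxi}
h_j+\half=\pi-|m-\pi w_2|-|d/2-\pi w_3|,
\end{equation}
and such that $\eta_j=1$ if and only if $m>\pi w_2$.
\end{lemma}
\begin{proof}
We work over the prime field and put $s=\theta^2$. By purity, $\phi=-\alpha_jV/(\beta_j\theta^d)$ is a rational function of $s$. By \eqref{eq-deg}, the function $1-\phi=r_j/(\beta_j\theta^d)$ vanishes at $s=\infty$ to order $e_j>0$. In particular $\phi$ is not constant.

Write $\phi=\psi^{\pi'}$ with $d\psi/ds\neq0$, where $\pi'$ is a power of $p$, and $\pi'=1$ if $p=0$. Then $1-\psi$ vanishes at infinity to order $w=e_j/\pi'$. Factor
\[
\psi=(1-s)^{w_2}s^{-w_3}B_1(s)/B_2(s),
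\]
where $w_2,w_3\in\mathbb Z$ and the polynomials $B_1,B_2,s(1-s)$ are pairwise coprime. Let $\ell=\deg_s(B_1B_2)$. We have
\begin{equation}\label{eq-quot}
\alpha_j/\beta_j=-(B_1/B_2)^{\pi'}(1-\theta^2)^{\pi'w_2-m}\,\theta^{d-2\pi'w_3}.
\end{equation}
The polynomials $\alpha_j,\beta_j$ are coprime, and their degrees add up to $2e_j-2h_j-1$. Counting degrees in \eqref{eq-quot} therefore gives
\[
h_j+\half=\pi'(w-\ell)-|m-\pi'w_2|-|d/2-\pi'w_3|.
\]
Hence $\ell\leq w-1$.

On the other hand, $s(1-s)B_1B_2\,\psi^{-1}\,d\psi/ds$ is a nonzero polynomial in $s$. Its degree is at most $\ell+1-w$, and is smaller than that if $w=0$ in $\kk$. Thus $\ell=w-1$ and $w\neq0$ in $\kk$. So $\pi'=\pi$ and $w=w_1$, which proves \eqref{eq-taxi}. Since $\psi(\infty)=1$, we have $w_2-w_3\equiv\ell\pmod2$, so $w_1+w_2+w_3$ is odd. By \eqref{eq-quot}, $\beta_j(1)=0$ exactly when $m>\pi w_2$.
\end{proof}

In the opposite direction, the Frobenius map forces certain degrees to be skipped.

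\begin{lemma}\label{lem-frobenius}
Let $\pi>1$ be a power of $p$, and let $e$ be a positive odd multiple of $\pi$. Then
\[
|\sigma-c_j-e|\geq\pi-\max(\|\sigma\|_\pi,\tau)\qquad\text{for }0\leq j\leq b.
\]
\end{lemma}
\begin{proof}
Call the right-hand side $L$. Write $e=(2h+1)\pi$, and let $2\pi w$ be the multiple of $2\pi$ nearest to $\sigma$. Put $\xi=m-\pi w$ and $\chi=d/2-\pi w$, so that $|\xi|+|\chi|=\pi-L$. Write $\xi_\pm=(|\xi|\pm\xi)/2$, and likewise for $\chi$.

There are $B_1,B_2\in\kk[s]$ of degree at most $h$, not both zero, such that $B_0=(1-s)^wB_1-s^wB_2$ has degree at most $w-h-1$. Indeed, this imposes at most $2h+1$ linear conditions on $2h+2$ coefficients. With $s=\theta^2$, set
\[
r=B_0^\pi(1-\theta^2)^{\xi_+}\theta^{2\chi_+},\quad
\alpha=B_1^\pi(1-\theta^2)^{\xi_-}\theta^{2\chi_+},\quad
\beta=-B_2^\pi(1-\theta^2)^{\xi_+}\theta^{2\chi_-}.
\]
Then $r=\alpha V+\beta\theta^d$, $\deg_\theta r\leq\sigma-e-L$ and $\deg_\theta\alpha\leq d-(\sigma-e+L)$.

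Suppose that $|\sigma-c_j-e|<L$. Then $\deg r<c_j$ and $\deg\alpha<d-c_j$. For $i\in\{j-1,j\}$, we have $\deg r_i\leq c_j$ and $\deg\alpha_i\leq d-c_j$. So $r\alpha_i-r_i\alpha$ is a multiple of $\theta^d$ of degree less than $d$, and hence is zero. By \eqref{eq-deg}, $r_j\alpha_{j-1}-r_{j-1}\alpha_j\neq0$. Therefore $r=\alpha=0$, and then $\beta=0$. This contradicts the choice of $B_1,B_2$.
\end{proof}

Together, the two lemmas complete the first step.

\begin{theorem}\label{thm-gaps}
Every critical integer is one of $e_0,\dots,e_{b-1}$. For $0\leq j<b$, the following hold.
\begin{itemize}
\item[$(1)$] Suppose that $e_j$ is critical. Let $\pi=\pi(e_j)$, and let $2\pi w$ be the multiple of $2\pi$ nearest to $\sigma$. Then $h_j+\half=\pi-\max(\|\sigma\|_\pi,\tau)$, and $\eta_j=1$ if and only if $m>\pi w$.
\item[$(2)$] Suppose that $e_j$ is not critical. Then $h_j+\half\leq\tau$. If $d<2m$, then also $\eta_j=0$.
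\end{itemize}
\end{theorem}
\begin{proof}
Take $\pi,w_1,w_2,w_3$ from Lemma~\ref{lem-mason}, and rewrite \eqref{eq-taxi} as
\begin{equation}\label{eq-max}
0<h_j+\half=\pi-\max\bigl(|\sigma-\pi(w_2+w_3)|,\ |m-d/2-\pi(w_2-w_3)|\bigr).
\end{equation}

\noindent\emph{Case 1: $\pi=1$.} Then $e_j$ is not critical, and \eqref{eq-taxi} forces $h_j=0$ and $w_2=m$. So $\eta_j=0$.

\smallskip
\noindent\emph{Case 2: $\pi>1$ and $w_1$ is even.} Again $e_j$ is not critical. As $w_2-w_3$ is odd, \eqref{eq-max} gives $h_j+\half\leq\tau$. Suppose that $d<2m$. Then \eqref{eq-max} forces $w_2-w_3=1$. If $m>\pi w_2$, the right-hand side of \eqref{eq-taxi} would be at most $\pi-1-(\pi+1-\tau)<0$. So $\eta_j=0$.

\smallskip
\noindent\emph{Case 3: $\pi>1$ and $w_1$ is odd.} Now $w_2-w_3$ is even and $\tau<\pi$, so \eqref{eq-max} forces $w_2=w_3=w$. This gives the conclusions of $(1)$.

We check that $e_j$ is critical in this case. Let $\pi'>\pi$ be a power of $p$, and let $e'$ be the positive odd multiple of $\pi'$ nearest to $e_j$. Since $|e'-e_j|\geq\pi>h_j+\half$, an endpoint of $I_j$ lies strictly between $e_j$ and $e'$. Lemma~\ref{lem-frobenius} then gives
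\[
\|e_j\|_{\pi'}=\pi'-|e'-e_j|<\max(\|\sigma\|_{\pi'},\tau).
\]
As $\|e_j\|_{\pi'}\geq\pi>\tau$, it follows that $\|e_j\|_{\pi'}<\|\sigma\|_{\pi'}$.

\smallskip
Finally, let $e$ be critical. By Lemma~\ref{lem-critical}, $e\in I_j$ for some $j$. With $\pi=\pi(e_j)$, we have $|e-e_j|<h_j+\half\leq\pi$. If $\pi\leq\pi(e)$, this forces $e=e_j$. If $\pi>\pi(e)$, then $|e-e_j|\geq\pi(e)>\tau$, so $j$ falls under Case~3. But then $\|e\|_\pi=\pi-|e-e_j|>\|\sigma\|_\pi$, which is impossible for a critical $e$.
\end{proof}

\section{A generating set of the kernel}\label{sec-generators}

We return to $m=\lfloor n/2\rfloor$ and $d=q-2$. A bar denotes the image in $R/zR=\kk[[x,y]]$. The first lemma is the length argument of \cite[Section~7]{gp2}, which works over any field.

\begin{lemma}\label{lem-length}
Let $P$ be the kernel of a local $\kk$-algebra homomorphism $R\to\kk[[t]]$ with $z\mapsto t^N$, and suppose that $t$ lies in the fraction field of the image. If $I\subseteq P$ is an ideal and $\bar I$ has colength at most $N$, then $I=P$ and the colength is $N$. Moreover, $P/zP\cong\bar P$, so minimal generation of $P$ can be tested modulo $z$.
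\end{lemma}
\begin{proof}
The ring $D=R/P\subseteq\kk[[t]]$ is a finite free $\kk[[z]]$-module. Hence $D[1/z]$ is a field. It contains $t$, so it equals $\kk((t))$, and $D$ has rank $N$. Thus $\bar P$ has colength $N$, and $I+zR=P+zR$. Since $P$ is prime and $z\notin P$, we have $P\cap zR=zP$. So $P=I+zP$ and $P/zP\cong\bar P$. Now apply Nakayama's lemma.
\end{proof}

\begin{notation}\label{not-E}
For $0\leq j\leq b$, \emph{block $j$} is the set of integers $c$ with $c_j\leq c<c_{j+1}$. Block $-1$ is the set of negative integers. Put $\eta(c)=\eta_j$ for $c$ in block $j$, and $\eta(c)=0$ for $c\geq c_{b+1}$. Call $c$ \emph{inner} if $c_j+2\leq c<c_{j+1}$ for some $j\geq0$, and \emph{outer} otherwise. For $0\leq c\leq n-1$, set
\[
E_c=\begin{cases}
e_j&\text{if $c$ is inner and lies in block $j$,}\\
n-1-c+\eta(c-2)-\eta(c)&\text{if $c$ is outer.}
\end{cases}
\]
\end{notation}

\begin{lemma}\label{lem-E}
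If $\eta_j=1$, then $\eta$ vanishes at the two integers following block $j$ and, for $j\geq0$, at the two preceding it. Furthermore,
\[
E_0=n,\qquad E_1=n-1,\qquad E_{n-1}=0,\qquad \sum_{c=0}^{n-1}E_c=a+2.
\]
\end{lemma}
\begin{proof}
By \eqref{eq-deg}, consecutive $\beta_i$ have no common root, so $\eta_{i-1}\eta_i=0$. The recurrence gives
\begin{equation}\label{eq-lambda}
\lambda_{i+1}=U_i(1)\lambda_i-\gamma_i\lambda_{i-1}\qquad(0\leq i<b).
\end{equation}
If $h_i=0$, then $U_i=\theta$, and so $\eta_{i-1}\eta_{i+1}=0$ as well. This proves the first assertion. As $\eta_{-1}=1$, it also gives the values of $E_0$ and $E_1$.

If $n$ is even, then $E_{n-1}=e_b=0$. If $n$ is odd, then $\gamma_b\beta_{b-1}=U_b=\theta$, so $E_{n-1}=\eta_{b-1}=0$.

On the inner integers of block $j$, the function $n-1-c$ has mean value $e_j$, and $\eta(c-2)=\eta(c)$. So the sum of the $E_c$ may be computed as though every $c$ were outer. It telescopes to
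\[
\binom n2+\eta(-2)+\eta(-1)-\eta(n-2)-\eta(n-1)=a+2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-f}
Let $c\in C$. Then $f_c\in A\cap P_n$, and $f_c$ is congruent to a unit times $x^{E_c}y^c$. The congruence holds modulo $z$ if $c\geq2$, and modulo $(z,y^{n-1})$ if $c\leq1$.
\end{lemma}
\begin{proof}
\emph{Vanishing.} Extend $\rho|_A$ to $S[1/v]\to\kk(t^{1/2})$ by $\theta\mapsto t^{a/2}$ and $\zeta\mapsto t^{a/2+1}$. Then $v\mapsto t^{a+q}$. Since $a=mq$, both
\[
G=v^m-\theta^{2m+2}\qquad\text{and}\qquad H_b=\theta^d-\zeta^q/v
\]
are sent to zero. By \eqref{eq-deg}, homogenizing $r_j=\alpha_jV+\beta_j\theta^d$ gives
\begin{equation}\label{eq-bezout}
x^{e_j}r_j^*=\alpha_j^*v^m+\beta_j^*\theta^d .
\end{equation}
Hence
\begin{equation}\label{eq-H}
H_j=\alpha_j^*G+g_jH_b\qquad(-1\leq j\leq b).
\end{equation}
So every $H_j$, and therefore every $f_c$, is sent to zero.

\smallskip
\emph{Cancellation of the poles.} By \eqref{eq-deg}, $g_j$ is pure with the parity of $c_{j+1}$, and
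\[
\deg_\theta g_j\leq2m+2-c_{j+1},\qquad g_j\equiv\theta^{2m-c_{j+1}}\lambda_j\pmod v .
\]
It follows that $v$ divides both $\lambda_{j-1}x^{h_j+1}g_j-\lambda_j\theta g_{j-1}$ and $\lambda_{j-1}x^{h_j}\theta g_j-\lambda_jg_{j-1}$. The factors $x^{-\eta_j}$ in Definition~\ref{def-f} create no denominators, because $x^{\eta_j}$ divides the coefficients of $H_j$ and $H_{j-1}$ in each case. So, before the adjustment of $f_0$,
\[
f_c=\zeta^c\varphi_c-\zeta^{c+q}B_c,\qquad \varphi_c,B_c\in\kk[x,\theta].
\]
Here $\varphi_c$ is pure with the parity of $c$, while $B_c$ is pure with the parity of $c+q$ and satisfies $\deg_\theta B_c\leq2m+1-c$.

\smallskip
\emph{The first summand.} We have $\deg_\theta\varphi_c\leq c$, so $\zeta^c\varphi_c\in A$. Using $e_j=n-2-c_j-h_j$, we find that the coefficient of $\theta^c$ in $\varphi_c$ is
\[
\begin{array}{ll}
\lambda_{j-1}\,x^{n-1-c-\eta_j}&\text{if $f_c$ comes from $X_j$, and $j=0$ or $h_{j-1}\geq1$,}\\[2pt]
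(\lambda_{j-1}-\lambda_j)\,x^{n-1-c-\eta_j}&\text{if $f_c$ comes from $X_j$, and $j\geq1$, $h_{j-1}=0$,}\\[2pt]
\lambda_{j-1}\,x^{n-1-c-\eta_j}&\text{if $f_c$ comes from $Y_j$,}\\[2pt]
-x^{e_j}&\text{if $f_c$ comes from $Z_j$.}
\end{array}
\]
In the second line, $\lambda_{j-1}-\lambda_j=\gamma_{j-1}\lambda_{j-2}$ by \eqref{eq-lambda}. So in every case the coefficient is a unit times $x^{E_c}$. The other terms of $\zeta^c\varphi_c$ lie in $zA$.

\smallskip
\emph{The second summand.} The difference $(c+q)-(2m+1-c)$ is $2c$ for odd $n$ and $2c-2$ for even $n$. Hence $\zeta^{c+q}B_c\in zA$ for $c\geq2$. For $c\leq1$ we get $\zeta^{c+q}B_c\in(z,y^q)A$, unless $n$ is even and $c=0$.

In that remaining case $g_{-1}=-G$ gives $vB_0=x^{h_0+2}g_0+\lambda_0\theta G$, so the top term of $B_0$ is $\lambda_0\theta^{q+2}$. Since
\[
\theta^2F=-\zeta^q\theta^{q+2}+xy^q-y^2z^{q-1},
\]
the adjustment cancels this term, and $f_0-\varphi_0\in(z,y^q)A$. As $q\geq n-1$, the lemma follows.
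\end{proof}

The second step is now immediate.

\begin{theorem}\label{thm-generate}
The polynomials $f_c$, $c\in C$, generate $P_n$. Moreover, $E_0\geq\dots\geq E_{n-1}$ and
\[
\bar P_n=(x^{E_c}y^c\mid 0\leq c\leq n-1).
\]
\end{theorem}
\begin{proof}
Let $I$ be the ideal generated by the $f_c$. By Lemma~\ref{lem-f}, $I\subseteq P_n$ and $\bar f_{n-1}$ is a unit times $y^{n-1}$. Hence $\bar I=(x^{E_c}y^c\mid c\in C)$. If $c\notin C$, then $c-1$ and $c$ are inner, so $E_c=E_{c-1}$. Thus $x^{E_c}y^c\in\bar I$ for all $0\leq c\leq n-1$, and $\bar I$ has colength
\[
\sum_{c=0}^{n-1}\min(E_0,\dots,E_c)\leq\sum_{c=0}^{n-1}E_c=a+2 .
\]
Since $t=\rho(z)/\rho(y)$, Lemma~\ref{lem-length} applies with $N=a+2$. It gives $I=P_n$, together with equality in the last display.
\end{proof}

\section{Discarding the superfluous generators}\label{sec-discard}

By Theorem~\ref{thm-generate}, it remains to find the repetitions in the sequence $(E_c)$. For $0\leq j<b$, put $\ell_j=\max(h_j-1,\eta_j)$.

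\begin{lemma}\label{lem-repeat}
The set of $c\in\{1,\dots,n-1\}$ with $E_{c-1}=E_c$ is the disjoint union, over $0\leq j<b$, of the sets
\[
D_j=\{c\in\mathbb Z\mid e_j-\ell_j<n-c\leq e_j+\ell_j\}.
\]
\end{lemma}
\begin{proof}
We distinguish four cases, using the first assertion of Lemma~\ref{lem-E} throughout.

If $c-1$ and $c$ are inner, they lie in one block $j$, and $E_{c-1}=E_c$. This accounts for $c_j+3\leq c\leq c_j+2h_j$.

If $c-1$ is outer and $c$ is inner, then $c=c_j+2$ with $h_j\geq1$. Here $E_{c-1}-E_c=h_j-\eta_j+\eta_{j-1}$, which vanishes exactly when $h_j=\eta_j=1$.

If $c-1$ is inner and $c$ is outer, then $c=c_{j+1}$ with $h_j\geq1$ and $j<b$. Here $E_{c-1}-E_c=h_j-\eta_j+\eta_{j+1}$, which again vanishes exactly when $h_j=\eta_j=1$.

If both are outer, then
\[
E_{c-1}-E_c=1+\eta(c-3)+\eta(c)-\eta(c-2)-\eta(c-1).
\]
This is positive unless $\eta(c-1)=1$ or $\eta(c-2)=1$. Suppose that $\eta(c-1)=1$, with $c-1$ in block $j$. If $h_j=0$, the difference is $0$. If $h_j\geq1$, then $c-1=c_j$ and the difference is $1$. Suppose next that $\eta(c-1)=0$ and $\eta(c-2)=1$. Then $c-2$ is the last integer of a block $j$, and the difference equals $\eta(c-3)$. It vanishes exactly when $j\geq0$ and $h_j=0$.

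Each repetition has thus been assigned to a single block $j$. The block receives
\[
\begin{array}{ll}
\{c_j+3,\dots,c_j+2h_j\}&\text{if }h_j\geq2,\\
\{c_j+2,c_j+3\}&\text{if }h_j=1\text{ and }\eta_j=1,\\
\{c_j+1,c_j+2\}&\text{if }h_j=0\text{ and }\eta_j=1,
\end{array}
\]
and nothing otherwise. In particular, block $b$ receives nothing. Since $n-c-e_j=c_j+h_j+2-c$, these sets are the $D_j$.
\end{proof}

\begin{theorem}\label{thm-minimal}
Part $(2)$ of the Main Theorem holds.
\end{theorem}
\begin{proof}
Let $C_0$ consist of $0$ and of those $c$ with $E_c<E_{c-1}$. Then $C_0\subseteq C$, and the monomials $x^{E_c}y^c$, $c\in C_0$, generate $\bar P_n$ minimally. The largest $c\in C_0$ has $E_c=0$ and $c\geq2$, so for this $c$ the element $\bar f_c$ divides $y^{n-1}$. By Lemma~\ref{lem-f}, the $\bar f_c$ with $c\in C_0$ therefore generate $\bar P_n$. By Lemmas~\ref{lem-length} and~\ref{lem-repeat}, the corresponding $f_c$ generate $P_n$ minimally, and $\mu(P_n)=n-2\sum_j\ell_j$.

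We compute $\ell_j$ from Theorem~\ref{thm-gaps}. If $e_j$ is not critical, then $h_j\leq1$ and $\eta_j=0$, so $\ell_j=0$. Let $e_j$ be critical, with $\pi$ and $w$ as in that theorem. Then $n=2\pi w+n_\pi$, $\|\sigma\|_\pi=|n_\pi-3/2|$ and $m-\pi w=\lfloor n_\pi/2\rfloor$. Also $\tau=1/2$ for odd $n$ and $\tau=3/2$ for even $n$. Hence
\[
(h_j,\eta_j)=\begin{cases}
(\pi-2+n_\pi,\,0)&\text{if }n_\pi\leq1,\\
(\pi-2,\,1)&\text{if }n_\pi=2,\\
(\pi+1-n_\pi,\,1)&\text{if }n_\pi\geq3.
\end{cases}
\]
In each case $\ell_j=\delta_\pi$. Every critical integer occurs exactly once among the $e_j$, so the theorem follows.
\end{proof}

\section{Proof of the main result: the Hilbert--Burch matrix}\label{sec-hb}

\begin{notation}
For $0\leq j\leq b$, put
\[
T_j=\bigl(U_j^*-U_j(1)x^{h_j}\theta\bigr)/v\in\kk[x,\theta].
\]
If $h_j=0$, then $T_j=0$. If $h_j\geq1$, then $\widetilde T_j=\zeta^{2h_j-1}T_j$ lies in $A$ and is congruent to $-y^{2h_j-1}$ modulo $z$.

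Let $\kappa_j=x^{\eta_j}$ if $h_j\geq1$ or $j=b$, and let $\kappa_j=\gamma_j^{-1}x^{\eta_{j+1}}$ otherwise. Let $\omega=1$ for odd $n$, and $\omega=x-\eps$ for even $n$.
\end{notation}

\begin{lemma}\label{lem-relations}
The following relations hold, where $j\leq b$ and $c=c_j$:
\begin{align}
yf_0&=x\kappa_0f_1+\lambda_0(\eps\gamma_bzf_{q-1}+\omega yF),\label{R0}\\
u_{j-1}yf_c&=\gamma_{j-1}\bigl(\lambda_{j-2}x^{1-\eta_{j-1}-\eta_j}\kappa_jf_{c+1}+u_jzf_{c-1}\bigr)
&&(j\geq1,\ h_{j-1}=0),\label{R1}\\
yf_c&=x^{1-\eta_j}\kappa_jf_{c+1}+u_jz^{h_{j-1}}f_{c_{j-1}+2}
&&(j\geq1,\ h_{j-1}\geq1),\label{R2}\\
yf_{c+1}&=zf_c-\lambda_{j-1}x^{h_j-\eta_j}f_{c+2}
&&(j\geq0,\ h_j\geq1),\label{R3}\\
u_j\widetilde T_jf_{c+2}&=x^{h_j-\eta_j+\eta_{j+1}}f_{c_{j+1}}-\gamma_jz^{h_j}f_{c+1}
&&(0\leq j<b,\ h_j\geq1).\label{R4}
\end{align}
They are to be read with the following conventions.
\begin{itemize}
\item If $n$ is odd, $F$ is written as $\lambda_{b-1}^{-1}(zf_{n-2}-yf_{n-1})$.
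\item If $n$ is even, then $F=f_{n-1}$, and the term $zf_0$ in \eqref{R1} or \eqref{R3} stands for $zf_0+\lambda_0y^2f_{n-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Directly from Definition~\ref{def-f},
\begin{equation}\label{eq-XY}
\theta X_j=xY_j+\lambda_jZ_{j-1},\qquad \theta Y_j=X_j-\lambda_{j-1}x^{h_j}Z_j .
\end{equation}
For $0\leq j<b$, homogenize the recurrence for the pairs $(\alpha_j,\beta_j)$. By \eqref{eq-H}, this gives
$x^{h_j+h_{j+1}+1}H_{j+1}=U_j^*H_j-\gamma_jH_{j-1}$. Together with \eqref{eq-lambda}, it yields
\begin{equation}\label{eq-third}
x^{h_j}X_{j+1}=\gamma_jY_j+\lambda_jT_jZ_j .
\end{equation}
In particular $X_{j+1}=\gamma_jY_j$ when $h_j=0$. So $\zeta^{c_j+1}Y_j=\kappa_jf_{c_j+1}$ for all $0\leq j\leq b$.

Multiply the two identities \eqref{eq-XY} and the identity \eqref{eq-third} by $x^{-\eta_j}$ and by $\zeta^{c+1}$, $\zeta^{c+2}$ and $\zeta^{c_{j+1}}$, respectively. The results are \eqref{R2}, \eqref{R3} and \eqref{R4}. For odd $n$, the second identity in \eqref{eq-XY} with $j=b$ gives the stated expression for $F$. For even $n$, the convention only records that $zX_0=zf_0+\lambda_0y^2F$.

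Suppose that $h_{j-1}=0$. Then $\gamma_{j-1}\lambda_{j-2}Z_{j-1}=\gamma_{j-1}X_{j-1}-\theta X_j$. Use this to eliminate $Z_{j-1}$ from the first identity in \eqref{eq-XY}. Since $\gamma_{j-1}\lambda_{j-2}+\lambda_j=\lambda_{j-1}$, we obtain
\[
\lambda_{j-1}\theta X_j=\gamma_{j-1}(\lambda_{j-2}xY_j+\lambda_jX_{j-1}).
\]
Multiplying by $x^{-\eta_{j-1}-\eta_j}\zeta^{c+1}$ gives \eqref{R1}. Recall that $\eta_{j-1}+\eta_j\leq1$.

It remains to prove \eqref{R0}. Since $Z_{-1}=\zeta^qG$, the first identity in \eqref{eq-XY} gives
\begin{equation}\label{eq-first}
yX_0=x\kappa_0f_1+\lambda_0\zeta^{q+1}G .
\end{equation}
We have $\gamma_b(\alpha_{b-1},\beta_{b-1})=(-\eps,U_b)$. Hence $\gamma_b\lambda_{b-1}=U_b(1)-\eps x$ and, by \eqref{eq-H},
$\gamma_bH_{b-1}=-\eps G+(U_b^*-\eps\theta^{2h_b+3})H_b$. Therefore
\[
\gamma_bY_b=\eps G-T_bZ_b-\eps\theta\,(x^{h_b+1}-\theta^{2h_b+2})H_b .
\]
For odd $n$ this reads $G=\eps\gamma_bY_b+\theta Z_b$. For even $n$ we have $U_b=\theta^3-m\theta$ and $T_b=-\theta$, so it reads $G=\eps\gamma_bY_b+\theta(x+\theta^2-\eps)Z_b$. Substitution in \eqref{eq-first} gives \eqref{R0}.
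\end{proof}

Each $f_c$ with $c\in C\setminus\{n-1\}$ appears on the left of exactly one of these relations. Let $M$ be the matrix whose row $c$ lists the coefficients of that relation, with all terms moved to one side. The columns are indexed by $C$. Rows and columns are taken in increasing order.

\begin{theorem}\label{thm-hb}
Up to one common unit, the signed maximal minors of $M$ are the $f_c$, $c\in C$, and
\[
0\longrightarrow R^{|C|-1}\xrightarrow{\ M^{\top}\ }R^{|C|}\xrightarrow{\ (f_c)\ }P_n\longrightarrow0
\]
is exact.
\end{theorem}
\begin{proof}
Let $c^+$ denote the successor of $c$ in $C$. The entries of $M$ below the diagonal are multiples of $z$. Modulo $z$, the diagonal entry in row $c$ is a unit times $y^{c^+-c}$. So the minor omitting the last column is a unit times $y^{n-1}$ modulo $z$, and $M$ has maximal rank.

The vector of signed maximal minors and the vector $(f_c)$ both lie in the kernel of $M$. Hence the former is $g$ times the latter, for some $g$ in the fraction field of $R$. The $f_c$ have no common factor, since $P_n$ has height two. As $R$ is factorial, $g\in R$. Comparing the last coordinates modulo $z$ shows that $g$ is a unit. The ideal of maximal minors thus has grade two, and the Hilbert--Burch theorem \cite[Theorem~1.4.17]{bh} gives exactness.
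\end{proof}

The resolution is minimal when no $f_c$ is discarded. In general, only the entries in positions $(c,c^+)$ can be units, and Gaussian elimination at the unit entries gives the minimal resolution. Theorems~\ref{thm-generate}, \ref{thm-minimal} and~\ref{thm-hb} together prove the Main Theorem.

A \emph{run} of a positive integer is a maximal string of equal digits in its binary expansion. The integer $0$ has no runs.

\begin{corollary}\label{cor-digits}
Over every field, $\mu(P_n)\equiv n\pmod2$ and the numbers $\mu(P_n)$ are unbounded. More precisely, the following hold for $p>0$.
\begin{itemize}
\item[$(1)$] If $p$ is odd, then $\mu(P_n)=n$ if and only if $q-2$ has a single nonzero digit in base $p$.
\item[$(2)$] If $p=2$, then $\mu(P_n)=n$ if and only if $n\leq5$. If $m-1$ has $g$ runs, then $3g-2\leq\mu(P_n)\leq3g+5$.
\item[$(3)$] If $n=2p^r+1$ with $r\geq1$, then $\mu(P_n)=5$.
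\end{itemize}
\end{corollary}
\begin{proof}
Let $p>0$, and let $\pi_0$ be the largest power of $p$ not exceeding $n-2$. By Lemma~\ref{lem-critical}, $\pi(e)$ divides $\pi_0$ for each critical $e$, and $\pi_0$ is critical unless it is $1$. Note that $\delta_\pi=0$ exactly when $n-2$ or $n-3$ is an odd multiple of $\pi$.

$(1)$ The odd one of $n-2$ and $n-3$ is $q-2$. So $\mu(P_n)=n$ if and only if $\pi_0$ divides $q-2$. This is the assertion, because $\pi_0$ is also the largest power of $p$ not exceeding $q-2$.

$(2)$ For $n=3$ nothing is critical. For $n=4,5$ only $2$ is critical, and $\delta_2=0$. Suppose that $n\geq6$ and $\delta_{\pi_0}=0$. Then $\pi_0\geq4$ and $n\in\{\pi_0+2,\pi_0+3\}$, so $\pi_0/2$ is critical and $\delta_{\pi_0/2}\geq1$. This proves the first assertion.

By Lemma~\ref{lem-critical}, there are $g$ critical integers, and
\[
\mu(P_n)=\tfrac32+\|\sigma\|_2+\sum_{\pi\text{ critical}}2\bigl(\pi-|n_\pi-\tfrac32|-\delta_\pi\bigr).
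\]
The first two terms add up to $2$ or $3$. Each summand equals $3$, with four exceptions. It equals $1$ if $n_\pi=2-\pi$, it equals $1$ if $n_\pi=\pi$, it equals $-1$ if $n_\pi=\pi+1$, and it equals $5$ if $n_\pi=2$ and $\pi\geq4$. In these cases the critical $\pi$ is the largest power of $2$ dividing $n-2$, $n$, $n-1$ and $(n-2)/2$, respectively. So each exception occurs at most once. The third needs $n$ odd, and the others need $n$ even. The bounds follow.

$(3)$ Since $\|\sigma\|_{p^r}=1/2$, the only critical integer is $p^r$, and $\delta_{p^r}=p^r-2$.
\end{proof}

For the polynomial ring and $p=0$, the lower bound $n$ is obtained in \cite[Section~7]{gp2}. The exact value is as follows.

\begin{corollary}
Over every field, the prime ideal $J_n=P_n\cap\kk[x,y,z]$ of $\kk[x,y,z]$ satisfies $\mu(J_n)=\mu(P_n)$.
\end{corollary}
\begin{proof}
We have $J_nR=P_n$, so $J_n$ needs exactly $\mu(P_n)$ generators locally at the origin. By Lemma~\ref{lem-E} and Theorem~\ref{thm-generate}, $\mu(P_n)\geq3$. The complement of the origin in the curve is the spectrum of $\kk[t,t^{-1}]$, and there $J_n$ is locally generated by two elements.

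By Forster's theorem \cite{forster}, a finite module $N$ over a noetherian ring $B$ is generated by $\sup_{\mathfrak p}(\mu(N_{\mathfrak p})+\dim B/\mathfrak p)$ elements. With $B=A/J_n$, this gives $\mu(J_n/J_n^2)=\mu(P_n)$. By a theorem of Mohan Kumar \cite{mk}, an ideal $J$ of a polynomial ring $A$ over a field satisfies $\mu(J)=\mu(J/J^2)$ whenever $\mu(J/J^2)\geq\dim(A/J)+2$. This applies to $J_n$.
\end{proof}

\section{The primes of Moh over an arbitrary field}\label{sec-moh}

In this section $n=2m-1\geq3$, and $Q_n$ is the ideal of the branch \eqref{eq-moh}. We use Notation~\ref{not-euclid} with $d=2m+1=n+2$. Thus $\sigma=n+3/2$, $\tau=1/2$ and $c_b=n+1$.

\begin{lemma}\label{lem-moh}
If $c_1>1$, then $\mu(Q_n)=b+1$. If $c_1=1$, then $\mu(Q_n)=b$.
\end{lemma}
\begin{proof}
Put $T=t^m$, and extend the parametrization to $S$ by $\theta\mapsto T^{n/2}$ and $\zeta\mapsto T^{(n+2)/2}$. Then $\theta^d$ and $\zeta^n$ have the same image, and $v^m\mapsto T^{nm+\lambda}$.

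Let $0\leq j\leq b$. As $\alpha_j$ has the parity of $c_j$, the image of $\zeta^{c_j}\alpha_j^*$ is a polynomial in $T$ and the image of $x$. Every integer $\geq n(n+1)$ lies in the semigroup generated by $n+1$ and $n+2$, and $nm+\lambda\geq n(n+1)+n+2$. So there is $W_j\in A$ such that $zW_j$ and $\zeta^{c_j}\alpha_j^*v^m$ have the same image. By the identity \eqref{eq-bezout}, which is equally valid for the present $d$, the element
\[
F_j=x^{e_j}\zeta^{c_j}r_j^*-\zeta^{c_j+n}\beta_j^*-zW_j
\]
is sent to zero.

Now $\beta_j$ has the parity of $c_j+n$, and $\deg\beta_j\leq n+1-c_{j+1}\leq c_j+n$. The last inequality is strict unless $j=0$ and $c_1=1$. Hence $F_j\in A\cap Q_n$. Moreover $\bar F_j=x^{e_j}y^{c_j}$, except that $\bar F_0=x^{e_0}-\gamma y^n$, with a constant $\gamma\neq0$, when $c_1=1$.

Filtering by powers of $y$, we see that $(\bar F_0,\dots,\bar F_b)$ has colength at most
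\[
\sum_{j=0}^{b-1}e_j(c_{j+1}-c_j)=\sum_{j=0}^{b-1}\frac{(\sigma-c_j)^2-(\sigma-c_{j+1})^2}{2}=\frac{\sigma^2-\tau^2}2=(n+2)m .
\]
The fraction field of $R/Q_n$ contains $t^m$ and $t^\lambda$, hence $t$. By Lemma~\ref{lem-length}, the $F_j$ generate $Q_n$.

The $b+1$ monomials $x^{e_j}y^{c_j}$ do not divide one another. This settles the case $c_1>1$.

Let $c_1=1$, so that $b\geq2$. Then $\bar F_b=y^{n+1}$ lies in $(\bar F_0,\bar F_1)$ and is superfluous. Consider a relation $\sum_{j<b}a_j\bar F_j=0$. Setting $y=0$ shows that $y$ divides $a_0$. Therefore $\sum_{0<j<b}a_jx^{e_j}y^{c_j}\in(x^{e_0},y^{c_b})$, and no $a_j$ is a unit. So $\bar F_0,\dots,\bar F_{b-1}$ generate $\bar Q_n$ minimally.
\end{proof}

\begin{theorem}\label{thm-moh}
Let $\kk$ be any field, and let $e$ run over the integers that are critical for $\sigma=n+3/2$. Put $\iota=1$ if $\binom nm=0$ in $\kk$, and $\iota=0$ otherwise. Then
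\[
\mu(Q_n)=n+1+\iota-\sum_e\bigl(2\pi(e)-1-2\|\sigma\|_{\pi(e)}\bigr).
\]
These numbers are unbounded in every characteristic. More precisely, the following hold.
\begin{itemize}
\item[$(1)$] If $p$ is odd, then $\mu(Q_n)=n+1$ if and only if $n+2$ has a single nonzero digit in base $p$.
\item[$(2)$] If $p=2$ and $n+1$ is a power of $2$, then $Q_n$ is a complete intersection. For $p=2$ and all other $n$, the number $\mu(Q_n)$ is one more than the number of runs of $n+1$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $b=n+1-2\sum_{j<b}h_j$. By Theorem~\ref{thm-gaps}, $2\sum_{j<b}h_j$ is the sum in the statement. The polynomial $\alpha_0$ has degree $d-c_1$, and it is the truncation of $V^{-1}=\sum_i\binom{m-1+i}{i}\theta^{2i}$ modulo $\theta^{2m+1}$. So $c_1=1$ if and only if $\binom nm\neq0$ in $\kk$. The formula now follows from Lemma~\ref{lem-moh}.

$(1)$ We have $\mu(Q_n)=n+1$ exactly when $h_j=0$ for all $j<b$. For a critical $e_j$, the equality $h_j=0$ means that $n+1$ or $n+2$ is an odd multiple of $\pi(e_j)$, that is, that $\pi(e_j)$ divides $n+2$. By Lemma~\ref{lem-critical}, this holds for all critical integers if and only if the largest power of $p$ not exceeding $n+1$ divides $n+2$. That is the stated condition.

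$(2)$ By Lemma~\ref{lem-critical}, $b$ is $\|\sigma\|_2-\half$ plus the number of critical integers. The term $\|\sigma\|_2-\half$ is $1$ if the last two binary digits of $n+1$ differ, and $0$ otherwise. So $b$ is the number of runs of $n+1$. Finally, $\binom{2m-1}{m}$ is odd exactly when $m$ is a power of $2$.
\end{proof}

For $n=3$ the formula gives $2$, $3$ and $4$ for $p=2$, $p=3$ and $p\geq5$, respectively. These are the values found in \cite{gp1}.

\section{Closed formulas and examples}\label{sec-examples}

We return to $P_n$, with $m=\lfloor n/2\rfloor$ and $d=q-2$. In large characteristic the Euclidean algorithm can be carried out in closed form. This rests on the classical Pad\'e approximants of a binomial; see \cite{bksv} for the related description of subresultants by Jacobi polynomials. For nonnegative integers $l_1,l_2,l_3$, write
\[
[l_1;l_2,l_3](X,Y)=\sum_{i+j=l_1}\binom{l_2+i}{i}\binom{l_3+j}{j}X^iY^j .
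\]

\begin{proposition}\label{prop-closed}
Suppose that $p=0$ or $p\geq n-1$. Then $b=d$, and $c_j=j$ and $\eta_j=0$ for $0\leq j\leq b$. For $0\leq c<d$, write $c=2l_1+k$ with $k\in\{0,1\}$, and put
\[
l_2=\frac{d-1}2-l_1-k,\qquad l_3=m-1-l_1,\qquad N=l_1+l_2+l_3+1,\qquad K=\binom N{l_1}.
\]
Then
\begin{align*}
Kr_c^*&=\theta^k\,[l_1;l_2,l_3](-v,\theta^2),&
K\alpha_c^*&=(-1)^{l_1}\theta^k\,[l_2;l_1,l_3](x,\theta^2),\\
K\beta_c^*&=\theta^{1-k}\,[l_3;l_1,l_2](x,v),&
K\lambda_c&=\binom{m-1}{l_1}+(-1)^{l_1}\binom Nm x .
\end{align*}
For $0<c<d$,
\[
(n-1-c)(n-2-c)\,\gamma_c=\begin{cases}-l_1(m-l_1)&\text{if $c$ is even,}\\ (l_2+1)(n-2-l_1)&\text{if $c$ is odd.}\end{cases}
\]
Finally, $\gamma_0=\binom{n-3}{m-1}$, while $\gamma_d=m$ for odd $n$ and $\gamma_d=-\binom m2$ for even $n$.
\end{proposition}
\begin{proof}
Since $e_j\leq n-2$, every $j<b$ falls under Case~1 in the proof of Theorem~\ref{thm-gaps}. This gives the first assertion.

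Put $s=\theta^2$, so that $x=s+v$. The residues of $\xi^{-l_1-1}(\xi+s)^{-l_2-1}(v-\xi)^{-l_3-1}d\xi$ at $0$, $-s$ and $v$ add up to zero. After clearing denominators, this is the identity over $\mathbb Z$
\[
x^{l_2+l_3+1}[l_1;l_2,l_3](-v,s)=(-1)^{l_1}v^{m}[l_2;l_1,l_3](x,s)+s^{l_1+l_2+1}[l_3;l_1,l_2](x,v).
\]
Multiply it by $\theta^k$ and set $x=1$. We get $r=\alpha V+\beta\theta^d$, where $\deg\alpha<d-c$. By Vandermonde's identity, $r$ has degree $c$ and leading coefficient $K$, which is nonzero because $N\leq n-2$.

The polynomial $r\alpha_c-r_c\alpha=(\beta\alpha_c-\beta_c\alpha)\theta^d$ has degree less than $d$, so it vanishes. As $\alpha_c$ and $\beta_c$ are coprime, $(r,\alpha,\beta)=K(r_c,\alpha_c,\beta_c)$. This gives the first three formulas, and evaluation at $x=\theta=1$ gives the fourth.

For $c\geq1$, write $r_c=\theta^c-\nu_c\theta^{c-2}+\cdots$. Vandermonde's identity gives $\nu_c=l_1(l_2+1)/(n-1-c)$ for $c<d$, and $\nu_d=0$. By \eqref{eq-rec}, $\gamma_c=\nu_{c+1}-\nu_c$ for $0<c<d$, which is the stated value. Lastly, $\gamma_0x=\lambda_0-\lambda_1$, and $-\gamma_d$ is the coefficient of $\theta^{d-1}$ in $(\theta^2-1)^m$.
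\end{proof}

\begin{example}
Let $n=6$, so that $m=d=3$ and the branch is $(t^{15}+t^{20},t^{16},t^{17})$. Suppose first that $p\neq2,3$. Then
\[
(\gamma_0,\dots,\gamma_3)=\left(3,\tfrac13,-\tfrac13,-3\right),\qquad
(\lambda_0,\dots,\lambda_3)=\left(1+4x,\ 1+x,\ \tfrac{2-x}3,\ 1\right).
\]
After scaling its rows, the minimal Hilbert--Burch matrix of $P_6$ is
\[
\begin{pmatrix}
-3y&x&0&0&9\lambda_0z&3\lambda_0\lambda_1y\\
3\lambda_1z&-\lambda_0y&9x^2&0&0&3\lambda_0\lambda_1y^2\\
0&(2-x)z&-9\lambda_1y&-9\lambda_0x&0&0\\
0&0&z&(2-x)y&\lambda_1x&0\\
0&0&0&3z&-3y&(x-2)x
\end{pmatrix}.
\]
If $p=3$, the only critical integer is $3$, and $\delta_3=0$. So $\mu(P_6)=6$ again.

If $p=2$, the critical integers are $2$ and $4$, with $\delta_2=1$ and $\delta_4=0$. Here $r_2=\theta^2+1$, $\eta_2=1$ and $(E_0,\dots,E_5)=(6,5,2,2,2,0)$. Thus $\bar P_6=(x^6,x^5y,x^2y^2,y^5)$, and $f_0,f_1,f_2,f_5$ generate $P_6$ minimally.
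\end{example}

\begin{example}
The Main Theorem gives the following values of $\mu(P_n)$.
\[
\begin{array}{c|cccccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
p=2&3&4&5&4&5&6&5&8&9&8&7&6&5&6\\
p=3&3&4&5&6&5&6&7&8&11&12&9&8&7&6\\
p=5&3&4&5&6&7&8&7&6&5&8&9&12&13&14
\end{array}
\]
\end{example}

\end{document}
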